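\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\NN{\mathcal N}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\uC{\underline C}
\def\oC{\overline C}
\def\uS{\underline S}
\def\oS{\overline S}
\def\sgn{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sparse recovery with heavy tails]{The threshold for sparse recovery and neighborliness with heavy tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $m\times n$ matrix of i.i.d.\ entries whose tail decays like $t^{-\a}$, $\a\in(0,2)$, and the polytope spanned by its columns and their negatives. We determine when $\ell_1$ minimization with this matrix recovers sparse vectors. For $m/n\to\d$ the critical ratio is $\sin(\pi\a)/(\pi\a)$ if $\a<1$, and zero if $\a\ge1$. Above it, all vectors with a small positive proportion of nonzero coordinates are recovered, so the polytope is neighborly of linear order. Below it, a positive fraction of the columns are not even vertices. We compute this fraction and the probability of recovery. For symmetric entries with $1<\a<2$ we also find, with its exact constant, the number of rows needed at sparsity $k\le n^{1-\e}$.
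\end{abstract}
\maketitle

\section{Introduction}

This paper locates the threshold for exact sparse recovery from random linear measurements of infinite variance. Let $(\xi_{ij})$ be independent copies of a real random variable $\xi$, and for $m<n$ let $A$ be the $m\times n$ matrix they form, with columns $A_1,\dots,A_n$. We say that $A$ \emph{recovers} $x\in\R^n$ if $x$ is the only minimizer of $\|x'\|_1$ subject to $Ax'=Ax$, a procedure known as basis pursuit. Let $\NN(A)$ be the largest $k$ such that $A$ recovers every vector with at most $k$ nonzero coordinates. Geometrically, $\NN(A)\ge k\ge1$ means that
$$P_A:=\operatorname{conv}\{\pm A_1,\dots,\pm A_n\}$$
has $2n$ vertices and is $k$-neighborly: any $k$ vertices containing no antipodal pair span a face (see \cite{Do}).

For Gaussian entries and $m/n\to\d\in(0,1)$, Donoho \cite{Do} proved that $\NN(A)$ is of order $n$ whatever the value of $\d$. The curve separating recovery from failure for a given sparse vector is also known in this case, and Donoho and Tanner \cite{DT} asked which other ensembles behave in the same way. The curve was shown to be universal in \cite{BLM} for sub-Gaussian entries with a Gaussian component, and in \cite{OT} for symmetric entries with more than four moments. A recent criterion \cite{PC} covers entries with uniformly integrable eighth powers. Up to constants, the Gaussian sample size persists under logarithmically many moments \cite{LM,DLR}. In the other direction, \cite[Theorem C$'$]{LM} constructs laws with fewer moments for which even $1$-sparse vectors require a power of $n$ rows.

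All of these results assume a finite variance. For stable entries of index $\a\ge1$, large deterministic bodies inside $P_A$ are found in \cite{GKKMR}. Stable matrices of small index are used with other decoders in \cite{LZ}, and regression with stable features is treated by the replica method in \cite{TTK}. As far as we know, for entries of infinite variance it has been open for which $\d$, if any, $\NN(A)$ is of order $n$, and even for which $\d$ all the columns are vertices.

We answer both questions, apart from one critical value of $\d$, for all entries with a power tail. That is, we assume that for some $\a\in(0,2)$,
\begin{equation}\label{tail}
\lim_{t\to\infty}t^\a\,\P(|\xi|>t)=1 .
\end{equation}
The value of the limit is only a normalization, so the non-Gaussian stable laws and the Student and Pareto laws of index $\a$ are all covered. No symmetry, centering or density is assumed unless stated. Set
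$$\d_\a:=\frac{\sin(\pi\a)}{\pi\a}\quad\text{for }\a<1,\qquad \d_\a:=0\quad\text{for }\a\ge1 .$$

\begin{theo}\label{main}
Assume \eqref{tail} and let $m/n\to\d\in(0,1)$. If $\d>\d_\a$, there exists $\rho>0$ such that $\P(\NN(A)\ge\rho n)\to1$. If $\d<\d_\a$, then $\P(\NN(A)=0)\to1$.
\end{theo}

\begin{rmk}
The non-symmetric hull of at most $(2-\e)m$ i.i.d.\ points in $\R^m$ is neighborly of linear order for every continuous enough law \cite{Le}. Since $\d_\a\to1$ as $\a\to0$, there is no such distribution-free bound for $P_A$ at any ratio $\d<1$.
\end{rmk}

The phase $\d<\d_\a$ can be described exactly. For $\a<1$ and $y\ge0$ define
\begin{equation}\label{gh}
g(y):=\int_0^\infty t^{\a-1}e^{-t-yt^\a}dt,\qquad h(y):=\int_0^\infty e^{-t-yt^\a}dt=1-\a y\,g(y),
\end{equation}
the last identity being an integration by parts. The function $h$ decreases strictly from $1$ to $0$. Let $Z_\a$ be the positive stable variable with $\E e^{-sZ_\a}=e^{-s^\a}$.

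\begin{theo}\label{below}
Assume \eqref{tail} with $\a<1$, and let $m/n\to\d\in(0,\d_\a)$. Define $y_*>0$ and $q\in(0,1)$ by
\begin{equation}\label{ystar}
h(y_*)=1-\d/\d_\a,\qquad q:=\P\big(y_*^{1/\a}Z_\a>1\big).
\end{equation}
Let $x\in\R^n$ be deterministic, with exactly $k$ nonzero coordinates. The probability that $A$ recovers $x$ tends to $q^k$ if $k$ is fixed, and to zero if $k\to\infty$. Moreover, the number of vertices of $P_A$, divided by $2n$, converges in probability to $q$.
\end{theo}

\begin{rmk}
As $\d\uparrow\d_\a$ we have $y_*\to\infty$ and $q\to1$. The proportion of vertices is thus continuous at $\d_\a$, while the neighborliness jumps there from zero to order $n$. For $\a=1/2$ the threshold is $2/\pi$, and \eqref{ystar} has the parametric form
$$\d=\frac{2}{\sqrt\pi}\,z\,e^{z^2}\operatorname{erfc}(z),\qquad q=\operatorname{erf}(z),\qquad z>0 .$$
\end{rmk}

For $\a>1$ every ratio $\d>0$ suffices, and the transition moves to $m=o(n)$. Our last result locates it. With $\xi_1,\xi_2,\dots$ independent copies of $\xi$, let
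$$s_k:=\E|\xi_1+\dots+\xi_k|,\qquad m_*:=\frac{k\,n^{1/\a}}{\Gamma(1+1/\a)\,s_k}.$$

\begin{theo}\label{few}
Let $\xi$ be symmetric and satisfy \eqref{tail} with $\a\in(1,2)$. Fix $\e,\theta\in(0,1)$ and let $1\le k\le n^{1-\e}$. If $m\ge(1+\theta)m_*$, then $\P(\NN(A)\ge k)\to1$. If $m\le(1-\theta)m_*$, then any deterministic vector with exactly $k$ nonzero coordinates is recovered with probability tending to zero.
\end{theo}

\begin{rmk}
The thresholds for recovering one vector and for recovering all of them therefore coincide. When $k\to\infty$, the stable limit theorem and the formula for the first absolute moment of a stable law give
$$m_*\sim\frac{\a\sin(\pi/\a)}{2\,[\Gamma(1-\a)\cos(\pi\a/2)]^{1/\a}}\;k\,(n/k)^{1/\a},$$
in place of the Gaussian order $k\log(n/k)$.
\end{rmk}

For $\a<1$ we bound the $\ell_1$ cost of representing a coordinate vector, from both sides, by one recursion on the tree of large entries. Its solution is governed by a single fractional moment. The same kind of reduction is used for the resolvent of heavy tailed matrices in \cite{CB,BAG,BDG}, and \eqref{gh} are the functions $g_{2\a},h_{2\a}$ of \cite{BDG}. The tree of large entries appears in \cite{BCC}, and certificates for linear programs built on trees are familiar from decoding \cite{ADS}. For $\a\ge1$ we use the symmetrization approach to lower bounds of \cite{Me}. Representing a vector by columns dominated by one entry is an idea from \cite{LM}.

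We do not determine the best value of $\rho$ in Theorem \ref{main}, nor the size of $\NN(A)$ at $\d=\d_\a$. It would also be of interest to allow a slowly varying factor in \eqref{tail}.

Throughout, ``with high probability'' means with probability tending to one as $n\to\infty$. The letters $c,K$ denote positive constants, which may change from line to line and depend on the law of $\xi$ and on fixed parameters. We write $v_1^*\ge v_2^*\ge\cdots$ for the ordered moduli of the coordinates of $v$, and $\ell_j:=\log(en/j)$. Recall \cite[Theorem 4.4]{FR} that $A$ recovers all vectors supported in a set $T$ if and only if
\begin{equation}\label{nsp}
\|v_T\|_1<\|v_{T^c}\|_1\qquad\text{for all } v\in\ker A\setminus\{0\}.
\end{equation}
Adding rows to $A$, or multiplying it by a nonzero constant, preserves recovery.

Section \ref{sec:tree} compares the matrix with a tree, and Section \ref{sec:eq} solves the recursion on that tree. These are combined in Section \ref{sec:inf} to prove Theorem \ref{below} and the case $\a<1$ of Theorem \ref{main}. Section \ref{sec:one} treats $\a\ge1$, and Section \ref{sec:few} proves Theorem \ref{few}.

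\section{Truncation, trees and two inequalities}\label{sec:tree}

In Sections \ref{sec:tree}--\ref{sec:inf} we have $\a<1$ and $m/n\to\d\in(0,1)$. We rescale $A$ so that its entries are $a_{ij}=m^{-1/\a}\xi_{ij}$, and write $a$ for a generic entry. The estimates depend on an integer \emph{scale} $\ell\le\log n+2$, through
$$L:=\ell^{6/\a},\quad \eta:=L^{-2/(1-\a)},\quad \tau:=\ell^{-2/\a},\quad R:=\lceil\log^2\ell\rceil,\quad W:=\lceil e^{\ell/10}\rceil .$$
In these three sections $o(1)$ refers to $\ell\to\infty$, and is uniform in $n\ge e^{\ell-2}$. By \eqref{tail}, uniformly in $t\ge\eta$ and $\lambda\ge0$,
\begin{equation}\label{unif}
\P(|a|\ge t)=(1+o(1))\frac{t^{-\a}}m,\qquad \E\min(\lambda|a|,1)\le\frac{K\lambda^\a}{m},
\end{equation}
and the first estimate also holds for $\P(|a|>t)$. An entry is \emph{large} if its modulus is at least $\eta$, and \emph{small} otherwise. The probability $p$ of being large satisfies $np\le\ell^K$.

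The small entries are controlled through their column sums
$$\sigma_l:=\sum_{i=1}^m|a_{il}|\,\mathbf 1_{|a_{il}|<\eta}.$$

\begin{lem}\label{small}
With probability at least $1-1/n$ we have $L\sigma_j^*\le K\ell_j/L$ for all $j\le n$.
\end{lem}
\begin{proof}
The variable $\sigma_l/\eta$ is a sum of independent terms in $[0,1]$, of total mean at most $K\eta^{-\a}$ by \eqref{unif}. Hence, for a suitable constant $K_1$, the independent variables $Y_l=\exp(\sigma_l/\eta-K_1\eta^{-\a})$ satisfy $\E Y_l^2\le1$. By Chebyshev's inequality, $\sum_lY_l\le2n$ with probability at least $1-1/n$. In that case $\sigma_j^*\le K_1\eta^{1-\a}+\eta\log(2n/j)$ for all $j$. It remains to note that $L\eta\le L\eta^{1-\a}=1/L$.
\end{proof}

We next define a random weighted tree, whose vertices are called rows and columns.
\begin{itemize}
\item A column of height $t\ge0$ draws $m$ independent copies of $|a|$. It has one child, a row of height $t$, for each copy which is at least $\eta$.
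\item A row of height $t\ge1$ draws $n$ copies, and has in the same way children which are columns of height $t-1$. Rows of height zero are leaves.
\end{itemize}
The edge between row $i$ and column $j$ carries the corresponding copy, denoted $|a_{ij}|$. Give all rows of height zero a common value $C_i\in\{0,L\}$, and set recursively
\begin{equation}\label{rec}
S_j:=\sum_{i\text{ child of }j}|a_{ij}|\,C_i,\qquad
C_i:=\min\Big\{L,\ \min_{j\text{ child of }i}\frac{1+S_j}{|a_{ij}|}\Big\}.
\end{equation}
We write $\uC,\uS$ for the solution with boundary value $0$, and $\oC,\oS$ for the one with boundary value $L$.

Such trees are found inside $A$ by the following \emph{search}. Refer to the rows and columns of $A$ as lines, some of which are marked as \emph{used}. A search starts from a used line, its root, which is given height $R$ and may be supplied with a used line as its parent. It proceeds breadth first and \emph{expands} every line it finds, except rows of height zero. To expand a line we inspect its entries one at a time, skipping the one which joins it to its parent. If an entry is large and its other line is unused, that line becomes a child and is marked as used. The search is aborted once it meets a large entry whose other line is already used, or once it has marked $W$ lines.

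A search which is not aborted is \emph{complete}. It yields a weighted tree, on which \eqref{rec} makes sense. Every large entry of an expanded line joins that line to its parent or to one of its children.

Call the root and the initially unused lines \emph{active}. We shall start searches only under the following condition on the information revealed so far.
\begin{itemize}
\item[(H)] Given the past, the entries of the active lines are independent. Those lying in two active lines have the law of $a$. Each of the others, apart from the one joining the root to its parent, is large with probability at most $p$.
\end{itemize}

\begin{lem}\label{couple}
Suppose that {\rm(H)} holds and that at most $U$ lines can be used by the end of the search. For large $\ell$, conditionally on the past, the search can be coupled with the random tree so that it is complete and yields this tree, except with probability at most $W^{-1/2}+2WUp$.
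\end{lem}
\begin{proof}
When a line is expanded, its entries in unused lines have not been inspected before and have the law of $a$. We use their moduli as draws for the tree, and supply its remaining draws, at most $U$ in number, independently. Each entry in a used line, other than the parent, is either known to be small or is large with probability at most $p$. So the probability that one of these entries, or one of the extra draws, is large is at most $2Up$. There are at most $W$ expansions. Finally, the expected size of the random tree is $\ell^{O(R)}=\exp(O(\log^3\ell))$, so it exceeds $W$ with probability at most $W^{-1/2}$.
\end{proof}

For a matrix $B$ with $m$ rows and $b\in\R^m$, let
$$\|b\|_B:=\inf\{\|z\|_1:Bz=b\},\qquad \|b\|_{B,L}:=\min_z\{\|z\|_1+L\|b-Bz\|_1\}.$$
The second quantity is a norm. It is at most $L$ on each coordinate vector $e_i$, and at most $1$ on each column of $B$. The two boundary values in \eqref{rec} give the following two deterministic inequalities.

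\begin{lem}\label{ineq}
{\rm(i)} Let $T$ be a set of columns and $I$ a set of rows found by complete searches (roots included), each $i\in I$ having a parent $j(i)\in T$. Suppose that the subtrees rooted at these rows are disjoint and contain no column of $T$. Then, for all $v\in\ker A$,
\begin{equation}\label{hardy}
\sum_{i\in I}\uC_i\,|a_{ij(i)}v_{j(i)}|\le\|v_{T^c}\|_1+L\sum_l\sigma_l|v_l| .
\end{equation}
{\rm(ii)} Suppose that $L\max_l\sigma_l\le\e$. Let $B$ consist of columns of $A$, including all non-root columns of a complete search. Then $\|e_i\|_{B,L}\le(1+\e)\oC_i$ for every row $i$ of its tree. If the root is a column $j$ without parent, then $\|A_j\|_{B,L}\le(1+\e)\oS_j+\e$.
\end{lem}
\begin{proof}
(i) Let $i$ be a row of positive height, with parent $j$. We use in turn $(Av)_i=0$, the bound $\uC_i\le L$, and the bound $\uC_i|a_{il}|\le1+\uS_l$ for each child $l$ of $i$. This gives
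$$\uC_i|a_{ij}v_j|\le\sum_{l\text{ child of }i}\Big(|v_l|+\sum_{i'\text{ child of }l}\uC_{i'}|a_{i'l}v_l|\Big)+L\sum_l|a_{il}v_l|\mathbf 1_{|a_{il}|<\eta}.$$
At height zero the left side vanishes. Sum the inequality over all rows of positive height in the subtrees. The terms $\uC_{i'}|a_{i'l}v_l|$ cancel, and by disjointness each row and column is counted at most once. This is \eqref{hardy}.

(ii) The claim is clear at height zero. If $j$ is a child of $i$, then $a_{ij}e_i=A_j-\sum_{i'\ne i}a_{i'j}e_{i'}$. By the triangle inequality and induction on the height,
$$|a_{ij}|\,\|e_i\|_{B,L}\le1+(1+\e)\oS_j+L\sigma_j\le(1+\e)(1+\oS_j).$$
Minimizing over $j$, and using $\|e_i\|_{B,L}\le L$, completes the induction. For a root column, apply the triangle inequality to $A_j=\sum_ia_{ij}e_i$.
\end{proof}

\section{The limiting equation}\label{sec:eq}

Let $C^{(t)}$ and $S^{(t)}$ be the values \eqref{rec} at a row and at a column of height $t$ in the random tree, for either boundary value. We show that their laws are asymptotically determined by the numbers
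$$y_t:=\Gamma(1-\a)\,\E\big[(C^{(t)})^\a\big].$$
Since $\Gamma(1+\a)\Gamma(1-\a)=1/\d_\a$, we have by \eqref{gh} that for $y>0$,
\begin{equation}\label{Phi}
\Phi(y):=\frac{\d\,\Gamma(\a)\Gamma(1-\a)}{g(y)}=\frac{\d}{\d_\a}\,\frac{y}{1-h(y)} .
\end{equation}
The first expression shows that $\Phi$ is increasing on $[0,\infty)$, with $\Phi(0)>0$. The second shows that $\Phi(y)/y$ decreases strictly to $\d/\d_\a$. Hence $\Phi$ has a fixed point exactly when $\d<\d_\a$, and this point is then $y_*$ of \eqref{ystar}.

To account for the cap in \eqref{rec}, put $\Lambda:=\Gamma(1-\a)L^\a$ and
$$F(z):=\int_0^\Lambda e^{-x/z}dx=z(1-e^{-\Lambda/z}).$$
Here too $F$ is increasing and $F(z)/z$ is decreasing. Consequently, multiplying the argument of $\Phi$, $g$ or $F$ by $1+o(1)$ multiplies its value by $1+o(1)$, uniformly.

\begin{lem}\label{step}
Uniformly in $t\ge0$, $s\ge0$ and $0<x<L$,
\begin{gather}
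(1-o(1))\,y_ts^\a-o(1)\,s\le-\log\E e^{-sS^{(t)}}\le(1+o(1))\,y_ts^\a,\label{lap}\\
\P(C^{(t+1)}>x)=\exp\big\{-(1+o(1))\,\Gamma(1-\a)\,x^\a/\Phi(y_t)\big\},\label{surv}\\
y_{t+1}=(1+o(1))\,F(\Phi(y_t)).\label{iter}
\end{gather}
\end{lem}
\begin{proof}
We have $\E e^{-sS^{(t)}}=(1-\chi)^m$, where $\chi=\E[1-e^{-sC^{(t)}|a|};|a|\ge\eta]$ with $a$ independent of $C^{(t)}$. Since $\chi\le p=o(1)$, the middle term of \eqref{lap} is $(1+o(1))m\chi$. By \eqref{unif}, uniformly in $\lambda\ge0$,
$$m\,\E[1-e^{-\lambda|a|};|a|\ge\eta]=(1+o(1))\int_0^\infty\lambda e^{-\lambda u}(u\vee\eta)^{-\a}du .$$
The integral lies between $\Gamma(1-\a)\lambda^\a-\lambda\eta^{1-\a}/(1-\a)$ and $\Gamma(1-\a)\lambda^\a$. Taking $\lambda=sC^{(t)}\le sL$ and recalling that $L\eta^{1-\a}=1/L$ proves \eqref{lap}.

Next insert \eqref{lap} in the identity
$$r_t:=\E(1+S^{(t)})^{-\a}=\frac1{\Gamma(\a)}\int_0^\infty s^{\a-1}e^{-s}\,\E e^{-sS^{(t)}}ds .$$
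The error $o(1)s$ is absorbed by rescaling $s$, and we get $\Gamma(\a)r_t=(1+o(1))g(y_t)$. For $x<L$ we have $(1+S^{(t)})/x\ge\eta$. Therefore, by \eqref{rec} and \eqref{unif},
$$\P(C^{(t+1)}>x)=\Big(1-\P\big(|a|\ge(1+S^{(t)})/x\big)\Big)^n=\exp\{-(1+o(1))\,r_tx^\a/\d\},$$
which is \eqref{surv}. Integrating it with respect to $x^\a$ gives \eqref{iter}.
\end{proof}

\begin{prop}\label{dich}
The following hold for either boundary value, as $\ell\to\infty$.

{\rm(a)} If $\d<\d_\a$, then $y_R\to y_*$ and $S^{(R)}$ converges in law to $y_*^{1/\a}Z_\a$.

{\rm(b)} If $\d>\d_\a$, then $\P(C^{(R)}=L)\ge c_0$ for some constant $c_0>0$.
\end{prop}
\begin{proof}
Note that $y_0\le\Lambda$, that $y_1\ge\Phi(0)/2$ by \eqref{iter}, and that $R/\log\Lambda\to\infty$.

(a) Fix $0<y_-<y_*<y_+$, and then constants
$$\Phi(y_+)/y_+<\kappa_+<1<\kappa_-<\Phi(y_-)/y_- .$$
We have $F(z)\le z$, while $F(z)=(1-o(1))z$ for bounded $z$. So \eqref{iter} and the monotonicity of $\Phi(y)$ and $\Phi(y)/y$ give, for large $\ell$,
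$$\kappa_-\min(y_t,y_-)\le y_{t+1}\le\kappa_+\max(y_t,y_+).$$
It follows that $y_-\le y_R\le y_+$. Thus $y_R\to y_*$, and the convergence in law follows from \eqref{lap}.

(b) Now $\Phi(y)\ge\lambda y$ with $\lambda=\d/\d_\a>1$. Fix $\kappa\in(1,\lambda)$, and $\theta>0$ so small that $\lambda(1-e^{-1/(\lambda\theta)})>\kappa$. Then \eqref{iter} gives $y_{t+1}\ge\kappa\min(y_t,\theta\Lambda)$ for large $\ell$, whence $y_{R-1}\ge\theta\Lambda$. Letting $x\uparrow L$ in \eqref{surv}, we obtain $\P(C^{(R)}=L)\ge e^{-1/\theta}$.
\end{proof}

\section{Infinite mean: proof of Theorems \ref{main} and \ref{below}}\label{sec:inf}

\subsection{Neighborliness above the threshold}
Let $\d>\d_\a$ and $k_0=\lfloor\rho n\rfloor$. A set of $k\le k_0$ columns is examined at the scale $\ell=\lceil\ell_k\rceil$. Then $k\le e^{2-\ell}n$, and all these scales are as large as we wish when $\rho$ is small.

Call a set $T$ of $k$ columns \emph{good} if at least $k/2$ of its elements $j$ are parents of rows $i(j)$ with the following properties. These rows are the roots of complete searches, whose trees are disjoint and avoid $T$, and
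$$|a_{i(j)j}|\ge\tau,\qquad \uC_{i(j)}=L .$$

\begin{lem}\label{good}
If $\rho$ is small enough, then with high probability every nonempty set of at most $k_0$ columns is good.
\end{lem}
\begin{proof}
Fix $T$, mark its columns as used, and treat them in turn. For column $j$, test unused rows one at a time, never the same row twice, revealing only whether $|a_{ij}|\ge\tau$. Whenever this holds, mark row $i$ as used and run a search from it, with parent $j$. Stop at the first complete search with $\uC_i=L$, or after $\lfloor m/2\rfloor$ tests, or after $\lceil\ell^2/4\rceil$ searches.

In all, at most $U=k\ell^2W=o(n)$ lines are used, so there are always rows left to test. Moreover $WUp\le\ell^Ke^{-4\ell/5}=o(1)$. Condition (H) holds at the start of every search. Indeed, an entry is examined only when one of its lines is expanded or belongs to $T$, so entries in two active lines are untouched. Of any other examined entry in an active line, apart from the one joining the root to its parent, we know either that it is small or just that its modulus is less than $\tau$. In the latter case it is large with conditional probability at most $p$.

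By Lemma \ref{couple} and Proposition \ref{dich}(b), each search is thus complete with $\uC_i=L$ with conditional probability at least $c_0/2$. Each test concerns an untouched entry, and by \eqref{unif} is positive with probability $(1+o(1))\ell^2/m$. By Chernoff's bound, given the past, column $j$ fails to get its row $i(j)$ with probability at most
$$e^{-c\ell^2}+(1-c_0/2)^{\ell^2/4}\le e^{-c'\ell^2}.$$
Hence $T$ is not good with probability at most $2^ke^{-c'k\ell^2/2}$, which is below $e^{-2k\ell}$ for large $\ell$. There are at most $e^{k\ell}$ sets of size $k$. The total probability is therefore at most $\sum_{k\le k_0}(k/en)^k=O(1/n)$.
\end{proof}

Assume that the conclusion of Lemma \ref{good} holds, as well as that of Lemma \ref{small} at each of the $O(\log n)$ scales in use. This has high probability. Suppose that $\NN(A)<k_0$. By \eqref{nsp} there is a nonzero $v\in\ker A$ with $\sum_{j>k_0}v_j^*\le\sum_{j\le k_0}v_j^*$.

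Choose $k\le k_0$ which maximizes $j\,v_j^*\ell_j^3$ over $j\le k_0$, and let $M>0$ be the maximum. For each integer $s\ge1$, the sum of $1/j$ over $\{j:s\le\ell_j<s+1\}$ is at most $2$. Hence $\sum_{j\le n}1/(j\ell_j^2)\le4$. As $\ell_j$ is decreasing in $j$,
\begin{equation}\label{weights}
\|v\|_1\le\sum_{j\le n}\ell_jv_j^*\le2\sum_{j\le k_0}\ell_jv_j^*\le8M .
\end{equation}
Let $T$ carry the $k$ largest coordinates of $v$, and apply \eqref{hardy} at the scale $\ell=\lceil\ell_k\rceil$. Since $T$ is good, the left side is at least $\frac k2\tau Lv_k^*$. By rearrangement, Lemma \ref{small} and \eqref{weights}, the right side is at most
$$8M(1+K/L)\le16\,k\,v_k^*\,\ell^3 .$$
Thus $\ell^{4/\a}=\tau L\le32\ell^3$, which is false for small $\rho$. This proves the first assertion of Theorem \ref{main} when $\a<1$.

\subsection{Exact representations below the threshold}
Let now $\d<\d_\a$, and fix the scale $\ell=\lfloor\log m\rfloor$. Lemma \ref{ineq}(ii) bounds only the relaxed norm, so we first show that the relaxation changes nothing.

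\begin{lem}\label{exact}
With high probability, $\|b\|_{A,L}=\|b\|_A$ for all $b\in\R^m$.
\end{lem}
\begin{proof}
Choose $\beta<1$ with $\d/\beta<\d_\a$. Let $B$ consist of the first $\lfloor\beta n\rfloor$ columns of $A$, and put $w_i=\|e_i\|_{B,L}\le L$. We apply the preceding results to $B$, with a single search from row $i$. By Lemmas \ref{small}, \ref{couple} and \ref{ineq}(ii), there is a coupling under which $w_i\le2\oC^{(R)}$, except with probability $O(e^{-\ell/20})$. Since $L^\a e^{-\ell/20}\to0$, Proposition \ref{dich}(a) gives $\E w_i^\a\le K$. So with high probability $\sum_iw_i^\a\le m\ell$. We condition on such a matrix $B$.

Fix a row $i$, and let $j$ be one of the remaining columns. By Markov's inequality and \eqref{unif},
$$\P\Big(\sum_{i'\ne i}|a_{i'j}|w_{i'}>u\Big)\le\sum_{i'}\E\min\big(|a|w_{i'}/u,1\big)\le K\ell u^{-\a}=\tfrac12$$
for $u=(2K\ell)^{1/\a}$. Independently of this sum, $|a_{ij}|\ge\tau$ with probability at least $\ell^2/(2m)$. The remaining columns are independent and at least $cm$ in number. Therefore, except with probability $e^{-c\ell^2}=o(1/m)$, one of them satisfies both $\sum_{i'\ne i}|a_{i'j}|w_{i'}\le u$ and $|a_{ij}|\ge\tau$. Using this column as in the proof of Lemma \ref{ineq}(ii), we get
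$$\|e_i\|_{A,L}\le(1+u)/\tau\le K\ell^{3/\a}<L .$$
By a union bound, with high probability this holds for all $i$.

Finally, let $z$ attain the minimum defining $\|b\|_{A,L}$, and put $r=b-Az$. If $r\ne0$, then
$$\|b\|_{A,L}\le\|z\|_1+\sum_i|r_i|\,\|e_i\|_{A,L}<\|z\|_1+L\|r\|_1=\|b\|_{A,L},$$
which is absurd. Hence $Az=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Let $T$ be a set of $k$ columns, with $k$ fixed. Mark them as used and run a search from each in turn. Condition (H) holds as long as no search is aborted. By Lemma \ref{couple} with $U=k(W+1)$, with high probability all the searches are complete and yield $k$ independent copies of the random tree. By Proposition \ref{dich}(a), each of the vectors $(\uS_j)_{j\in T}$ and $(\oS_j)_{j\in T}$ converges in law to $k$ independent copies of $y_*^{1/\a}Z_\a$, whose law has no atoms. By Lemma \ref{small}, with high probability $L\max_l\sigma_l\le\e_n$ for a deterministic positive sequence $\e_n\to0$.

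Apply \eqref{hardy} to the children of the columns in $T$. For $v\in\ker A$ it reads
$$\sum_{j\in T}\uS_j|v_j|\le\|v_{T^c}\|_1+\e_n\|v\|_1 .$$
If $\uS_j\ge1+3\e_n$ for all $j\in T$, this implies \eqref{nsp}. Thus all vectors supported in $T$ are recovered with probability at least $q^k-o(1)$.

Conversely, apply Lemmas \ref{exact} and \ref{ineq}(ii) to the matrix $B$ of the columns outside $T$. With high probability, $\|A_j\|_B\le(1+\e_n)\oS_j+\e_n$ for all $j\in T$. So with probability at least $1-q^k-o(1)$, there are $j\in T$ and $z$ with $A_j=Az$ and $\|z\|_1<1$. Then no vector $x$ with $x_j\ne0$ is recovered, since $x-x_je_j+x_jz$ has the same image and a smaller norm. This gives the limit $q^k$ for fixed $k$. If the support of $x$ grows, apply the same bound to a subset of it of arbitrarily large fixed size.

Let $V$ be the number of $j$ for which $e_j$ is recovered. The two bounds just proved, for $k=1$ and $k=2$, give $\E V/n\to q$ and $\E V^2/n^2\to q^2$. Hence $V/n\to q$ in probability. By \eqref{nsp}, $e_j$ is recovered exactly when $A_j\notin\operatorname{conv}\{\pm A_l:l\ne j\}$. With high probability the $2n$ points $\pm A_j$ are distinct, because any given coincidence has exponentially small probability. In that case $P_A$ has $2V$ vertices.
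\end{proof}

Since $q<1$, with high probability $V<n$, that is, $\NN(A)=0$. This is the second assertion of Theorem \ref{main}.

\section{Proof of Theorem \ref{main} for $\a\ge1$}\label{sec:one}

Here the small entries are no longer absolutely summable, and we must exploit their signs. We use the following consequence of symmetrization and the contraction principle (see \cite[Chapter 4]{LT}, and \cite{MZ} for the form with an additive term). If $X_i$ are independent, bounded, symmetric random vectors, $\phi_i$ are $1$-Lipschitz, and $\psi$ is continuous on a compact set $\mathcal V$, then
\begin{multline}\label{contr}
\E\sup_{v\in\mathcal V}\Big\{\sum_i\big[\E\phi_i(\ip{X_i}v)-\phi_i(\ip{X_i}v)\big]-\psi(v)\Big\}\\
\le\E\sup_{v\in\mathcal V}\Big\{2\sum_i\ip{X_i}v-\psi(v)\Big\}.
\end{multline}

Take differences of disjoint pairs of rows of $A$, and divide them by $n^{1/\a}$. The resulting entries are symmetric, and the difference of two copies of $\xi$ has tail $(2+o(1))t^{-\a}$. So each new row has all its entries in $[-1,1]$ with probability tending to $e^{-2}$. With high probability there are at least $d=\lfloor\d n/20\rfloor$ such rows. Let $B$ consist of the first $d$ of them, denoted $X_1,\dots,X_d$, and note that $\ker A\subset\ker B$.

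Conditionally on which rows are selected, the entries of $B$ are i.i.d.\ copies of a symmetric variable $\zeta\in[-1,1]$. Since $1\le\a<2$, for some $c_1\in(0,1]$ and all large $n$,
\begin{equation}\label{zeta}
n\,\E\zeta^2\le K,\qquad \P(|\zeta|>s)\ge\frac{c_1}{ns}\quad\text{for }\ \frac1n\le s\le\frac12 .
\end{equation}
The second bound follows from the tail asymptotics when $sn^{1/\a}$ exceeds a large constant. For smaller $s$ the probability is bounded below by a positive constant.

For $\|v\|_1\le n$ set $\nu(v):=\E|\ip{X_1}v|$ and $H(v):=\sum_j|v_j|\log_+|v_j|$. By symmetry and Jensen's inequality, $\nu(v)\ge\E\max_j|X_{1j}v_j|$. For $t\ge1$ we have by \eqref{zeta} that
$$\P\big(\max_j|X_{1j}v_j|>t\big)\ge1-e^{-x}\ge\frac x2,\qquad x=\frac{c_1}{nt}\sum_j|v_j|\mathbf 1_{|v_j|\ge2t}\le1 .$$
Integrating over $t\ge1$ gives $\nu(v)\ge\frac{c_1}{2n}(H(v)-n)$. Hence, with $\gamma:=c_1\d/100$,
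\begin{equation}\label{entropy}
d\,\nu(v)\ge2\gamma\,(H(v)-n).
\end{equation}

For a compact set $\mathcal V\subset\{\|v\|_1\le n\}$ containing $0$, define
$$Z(\mathcal V):=\sup_{v\in\mathcal V}\{d\,\nu(v)-\|Bv\|_1-\gamma H(v)\}\ge0 .$$
By \eqref{entropy}, every $v\in\mathcal V\cap\ker B$ satisfies $\gamma H(v)\le Z(\mathcal V)+2\gamma n$. Let $Y=\sum_iX_i$. From \eqref{contr} and the inequality $xy\le x\log_+x+e^y$ for $x,y\ge0$, we get
$$\E Z(\mathcal V)\le\gamma n\,\E e^{2|Y_1|/\gamma}\le Kn .$$
The last step holds because $\E e^{\lambda Y_1}\le\exp(d\lambda^2e^{|\lambda|}\E\zeta^2)$ is bounded in $n$ for each $\lambda$.

First take $\mathcal V=\{\|v\|_1\le n\}$. By Markov's inequality, with high probability all kernel vectors in $\mathcal V$ have $H(v)\le n\log^{1/4}n$. They therefore belong to
$$\mathcal V':=\{\|v\|_1\le n,\ \|v\|_\infty\le n/\sqrt{\log n}\}.$$
Replacing the row $X_i$ by an independent copy $X_i'$ lowers $Z(\mathcal V')$ by at most $|\ip{X_i'}{\hat v}|$, where $\hat v$ is a maximizer for the original rows. By the Efron--Stein inequality and \eqref{zeta},
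$$\operatorname{Var}Z(\mathcal V')\le d\,\E\zeta^2\sup_{v\in\mathcal V'}\|v\|_2^2=o(n^2).$$
So with high probability $H(v)\le K_2n$ for all $v\in\ker A$ with $\|v\|_1=n$, where $K_2$ is a constant.

If such a vector had $\|v_T\|_1\ge n/2$ for some $|T|\le\rho n$, then Jensen's inequality would give $H(v)\ge\frac n2\log\frac1{2\rho}$. This is impossible for small $\rho$, and by \eqref{nsp} the proof of Theorem \ref{main} is complete. \qed

\section{Few measurements: proof of Theorem \ref{few}}\label{sec:few}

In this section $A=(\xi_{ij})$ is not rescaled. We use two elementary facts. First, for fixed $\beta\in[1,\a)$ and all $j\ge1$,
\begin{equation}\label{mom}
c\,j^{1/\a}\le s_j\le\big(\E|\xi_1+\dots+\xi_j|^\beta\big)^{1/\beta}\le Kj^{1/\a}.
\end{equation}
The lower bound follows from $s_j\ge\E\max_{l\le j}|\xi_l|$, and the upper bound by splitting the summands at the level $j^{1/\a}$. Second, if $M=\max_{j\le n}|\xi_j|$, then $n^{1/\a}/(M\vee1)$ converges in law to $\mathcal E^{1/\a}$, with $\mathcal E$ standard exponential. All moments converge too, since $\P(M\le t)\le\exp(-cnt^{-\a})$ for $t\ge1$. Recall that $\E\mathcal E^{1/\a}=\Gamma(1+1/\a)$.

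By monotonicity in the number of rows we may assume that $m=(1\pm\theta)m_*+O(1)$. By \eqref{mom}, $mn^{-1/\a}$ is then of order $k/s_k$, and for some $\omega=\omega(\a,\e)>0$ and all large $n$,
\begin{equation}\label{room}
m/n\le n^{-\omega},\qquad k/m\le n^{-\omega}.
\end{equation}

\subsection{Recovery of all sparse vectors}
Let $m=\lceil(1+\theta)m_*\rceil$. Now call an entry large if its modulus exceeds $u:=n^{1/\a-\omega/5}$. By \eqref{room}, $k\le m=o(u^\a)$. Replace each large entry by an independent copy of $\xi$ conditioned on $|\xi|\le u$. This gives a matrix with i.i.d.\ symmetric entries $\bar\xi_{ij}$ and rows $\bar X_i$, which is independent of the positions and values of the large entries.

Let $M_i$ be $u$ plus the greatest modulus of a large entry in row $i$ (or $u$ if there is none). Set $w_i=0$ if some column has a large entry both in row $i$ and in another row. Otherwise set $w_i=\min(1/M_i,K_0n^{-1/\a})$. The first case has probability at most $Knmu^{-2\a}=o(1)$. By the law of large numbers, if the constant $K_0$ is large enough, then with high probability
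\begin{equation}\label{sumw}
\sum_iw_i\ge(1+\theta/2)\,k/s_k .
\end{equation}
We condition on large entries for which \eqref{sumw} holds.

Put $t=n^{\omega/2}$ and $\phi(x)=\min(|x|,t)$. Apply \eqref{contr} with $X_i=w_i\bar X_i$, $\phi_i(x)=\min(|x|,w_it)$, $\psi=0$ and $\mathcal V=\{\|v\|_1\le3k/s_k\}$. As $m\E\bar\xi_{11}^2\le Kmu^{2-\a}\le u^2$, Bernstein's inequality bounds its right side by
$$\frac{6k}{s_k}\,\E\max_{l\le n}\Big|\sum_iw_i\bar\xi_{il}\Big|\le K\frac k{s_k}\,n^{-1/\a}u\log n=o(k/s_k).$$
So with high probability, for all $v\in\mathcal V$,
\begin{equation}\label{ulln}
\sum_iw_i\,\phi(\ip{\bar X_i}v)\ge\E\phi(\ip{\bar X_1}v)\sum_iw_i-o(k/s_k).
\end{equation}

Suppose that \eqref{ulln} holds and that $\NN(A)<k$. Take a nonzero $v\in\ker A$ with $\|v_T\|_1\ge\|v_{T^c}\|_1$, where $T$ carries its $k$ largest coordinates. Normalize it so that $\E|\ip{\bar X_1}v|=1$, the expectation being taken with $v$ fixed.

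Let $\bar s_j=\E|\bar\xi_{11}+\dots+\bar\xi_{1j}|$. Then $|\bar s_j-s_j|\le Kju^{1-\a}=o(s_j)$, uniformly in $j\le k$. Discarding coordinates and averaging over permutations, we get from symmetry and Jensen's inequality that $1\ge(\bar s_j/j)\sum_{l\le j}v_l^*$. Consequently,
\begin{equation}\label{vT}
\|v_T\|_1\le(1+o(1))\,k/s_k,\qquad v\in\mathcal V,\qquad v_j^*\le Kj^{-1/\a}\quad(j\le k).
\end{equation}
It follows that $\|v\|_\a^\a\le\|v_T\|_\a^\a+(v_k^*)^{\a-1}\|v\|_1\le K\log n$. By symmetry,
$$\E|\ip{\bar X_1}v|^\a\le\|v\|_\a^\a\,\E|\bar\xi_{11}|^\a\le K\log^2n .$$
Hence $\E\phi(\ip{\bar X_1}v)\ge1-Kt^{1-\a}\log^2n=1-o(1)$. By \eqref{sumw}, the left side of \eqref{ulln} is at least $(1+\theta/2-o(1))k/s_k$.

On the other hand, $(Av)_i=0$ shows that $w_i|\ip{\bar X_i}v|$ is at most the sum of $|v_j|$ over the columns $j$ where row $i$ has a large entry. These sets of columns are disjoint for the rows with $w_i>0$, so at most $k$ of them meet $T$. Using \eqref{room}, the left side of \eqref{ulln} is therefore at most
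$$\|v_{T^c}\|_1+K_0n^{-1/\a}kt=\|v_{T^c}\|_1+o(k/s_k).$$
Together with \eqref{vT}, these two bounds contradict $\|v_{T^c}\|_1\le\|v_T\|_1$.

\subsection{Failure for a given vector}
Let $m=\lfloor(1-\theta)m_*\rfloor$, let $x$ have support $T$ of size $k$, and put $b=A\sgn(x)$. The coordinates of $b$ are independent, each distributed as $\xi_1+\dots+\xi_k$. It suffices to find $z$, supported outside $T$, with $Az=b$ and $\|z\|_1<k$. Indeed, $x+\lambda(z-\sgn(x))$ then has the same image as $x$, and a smaller norm for small $\lambda>0$.

Fix an integer $J$, to be chosen below. Outside $T$ take $J$ disjoint blocks of columns, the first of size $\lfloor(1-\theta/2)n\rfloor$ and the others of size $\lfloor\theta n/(4J)\rfloor$. Let $M_{ti}$ be the greatest modulus in row $i$ of block $t$, first attained in column $j_t(i)$. Define the $n\times m$ matrix $G_t$ by
$$G_te_i=\frac{\sgn(\xi_{ij_t(i)})}{M_{ti}\vee1}\,e_{j_t(i)},$$
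and let $Q_t$ be the off-diagonal part of $-AG_t$. With high probability all $M_{ti}\ge1$, and then $AG_t=I-Q_t$.

Choose $\beta\in(1,\a)$ with $\beta/\a>1-\omega/2$. Fix a row $i'$ and a vector $r\in\R^m$. Given row $i'$ and all the moduli, the signs $\sgn(\xi_{ij_t(i)})$, $i\ne i'$, are independent and symmetric. Also $j_t(i)$ and $M_{ti}$ are independent of row $i'$. Since $\beta<2$, it follows that
$$\E|(Q_tr)_{i'}|^\beta\le\E|\xi|^\beta\sum_{i\ne i'}|r_i|^\beta\,\E(M_{ti}\vee1)^{-\beta}\le Kn^{-\beta/\a}\|r\|_\beta^\beta .$$
Summing over $i'$ and using \eqref{room}, we get for large $n$,
\begin{equation}\label{gain}
\E\|Q_tr\|_\beta^\beta\le n^{-\omega/3}\|r\|_\beta^\beta .
\end{equation}

Put $Q=Q_J\cdots Q_1$ and $G=\sum_{t\le J}G_tQ_{t-1}\cdots Q_1$. By telescoping, $AG=I-Q$ with high probability. The blocks are independent, so \eqref{gain} can be iterated. For the operator norms on $\ell_1$ this gives
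$$\E\|Q\|\le m^2n^{-\omega J/(3\beta)},\qquad \E\|G\|\le Jm^2 .$$
For $J$ large enough we thus have $\|Q\|\le n^{-5}$ and $\|G\|\le n^2$ with high probability. Then $z=G(I-Q)^{-1}b$ is supported outside $T$ and solves $Az=b$. Moreover $\|z-Gb\|_1\le2n^{-3}\|b\|_1$, which tends to zero in probability.

It remains to bound $\|Gb\|_1$. For $t\ge2$, by independence, H\"older's inequality, \eqref{gain} and \eqref{mom},
$$\E\|G_tQ_{t-1}\cdots Q_1b\|_1\le Kn^{-1/\a}\,m\,k^{1/\a}\,n^{-\omega/(3\beta)}=o(k).$$
For $t=1$ we have $\|G_1b\|_1\le\sum_i|b_i|/(M_{1i}\vee1)$. The terms of this sum are i.i.d.\ and, after division by their mean, have bounded moments of order $\beta>1$. As $m\to\infty$, the ratio of the sum to its mean tends to one in probability. The mean is
$$(1+o(1))\,\frac{m\,s_k\,\Gamma(1+1/\a)}{((1-\theta/2)n)^{1/\a}}\le(1-\theta/2+o(1))\,k .$$
Hence $\|z\|_1<k$ with high probability, which completes the proof of Theorem \ref{few}. \qed

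\end{document}
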